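# Exact Stability Conditions and Parameter Space of the Two Higgs Doublet Dark Matter Portal

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study fermionic dark matter coupled to a singlet scalar that acquires a vev and mixes with a second Higgs doublet. The viable parameter space of this model has been mapped by scanning, with vacuum stability checked numerically at each point. We solve the tree-level stability problem exactly for the most general potential of two doublets and a singlet with a spontaneously broken $\mathbb Z_2$, including CP violation. In the alignment limit used for dark matter studies, the solution is a closed-form interval for one portal coupling, with one further explicit test if the second doublet is light. Away from resonances and thresholds, the scan then reduces to explicit inequalities and one quadratic equation. We obtain a single mass inequality that decides which mediator masses and mixing angles can occur in a stable vacuum. We also derive a sharp upper bound on the direct detection cross section and, for annihilation to the second doublet, a lower bound on the dark Yukawa coupling.

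## 1 Introduction

The Standard Model (SM) contains no candidate for Dark Matter (DM), and a thermal relic with a weak-scale mass remains one of the simplest ways to supply one. Searches for such a particle are commonly interpreted with Simplified Models, which add only the DM and a mediator [1]. If the DM is a singlet fermion and the mediator is an s-channel scalar, gauge invariance requires the mediator to mix with a Higgs doublet. Mixing with the second doublet of a Two Higgs Doublet Model (2HDM) leaves the SM Higgs couplings intact, and defines the 2HDM+S [2].

Bell, Busoni and Sanderson [3] determined the parameters of this model that give the observed relic density and satisfy Direct Detection (DD), flavour, electroweak, perturbativity and stability constraints. Their result is a sample of allowed points. Only necessary Bounded From Below (BFB) conditions were available, so the potential was minimized numerically at every point. Collider limits were later derived in [4].

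Without the singlet, the stability problem is solved. The bilinear formalism [5, 6] gives exact BFB conditions, and discriminants decide whether a minimum is global [7, 8]. With the singlet, much less is known. Exact BFB conditions exist when the portal couplings are diagonal and $\lambda_{6,7}=0$ [9, 10], and there are general methods and algorithms for testing boundedness [11, 12]. Mixing in the 2HDM+S, however, is produced by an off-diagonal portal. Refs. [13, 14] derived relations between the depths of coexisting stationary points. They showed that a vacuum with a singlet vev can lie above charge-breaking, CP-breaking or other neutral minima. Those relations involve the competing stationary point, which must still be found. A recent review accordingly describes the global minimum condition as one that must be checked numerically [15].

In this paper we give necessary and sufficient conditions for absolute stability that require no search for other stationary points. The main step is a change of variables in which the rescaled potential is convex. We then use these conditions to describe the parameter space of [3] analytically, and to derive bounds that hold at every stable point.

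Section 2 defines the model and Section 3 presents the constraints. Section 4 describes the resulting parameter space, and Section 5 concludes. The proofs are in Appendices A and B. We work at tree level throughout.

## 2 The 2HDM+S Model

### 2.1 The Scalar Sector

In the Higgs basis the fields are

$$
\Phi_h=\begin{pmatrix}G^+\\ \frac{v+h+iG^0}{\sqrt2}\end{pmatrix},\qquad
\Phi_H=\begin{pmatrix}H^+\\ \frac{H+iA}{\sqrt2}\end{pmatrix},\qquad S=v_S+\delta S, \tag{2.1}
$$

with $v=246$ GeV and $v_S>0$. By the *general potential* we mean any renormalizable, gauge invariant potential that is even in $S$. It is a quadratic polynomial in $X=(a,b,z,s)$, where

$$
a=\Phi_h^\dagger\Phi_h,\qquad b=\Phi_H^\dagger\Phi_H,\qquad z=\Phi_H^\dagger\Phi_h=z_1+iz_2,\qquad s=\tfrac12S^2 . \tag{2.2}
$$

These variables take all values with $a,b,s\ge0$ and $w\equiv ab-|z|^2\ge0$. A complex singlet charged under a dark $U(1)$ is covered by setting $s=|S|^2$.

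We set $V(0)=0$, and write $V_4(X)$ for the part of $V$ that is quartic in the fields. The vacuum (2.1) has energy $V_0$. We assume it is a stationary point with $M_{H^+}^2>0$ and a positive definite mass matrix $\mathcal M^2$ for $(h,H,A,\delta S)$. We call it *stable* if $V\ge V_0$ for all field values.

The *aligned potential* of [3] has real couplings and

$$
V_4=\frac{\lambda_h}{2}a^2+\frac{\lambda_H}{2}b^2+\lambda_3ab+\lambda_4|z|^2+\lambda_5(z_1^2-z_2^2)+\lambda_Ss^2+s\,(\lambda_{HHS}\,b+2\lambda_{hHS}\,z_1), \tag{2.3}
$$

with $\lambda_h=\lambda_H=\lambda_3+\lambda_4+\lambda_5$. Here $h$ is the SM Higgs, with $M_h^2=\lambda_hv^2$. The fields $H$ and $\delta S$ mix into $S_{1,2}$, with $M_{S_1}\le M_{S_2}$. Their mass matrix has entries

$$
\begin{aligned}
M_H^2&=M_{S_1}^2\cos^2\theta+M_{S_2}^2\sin^2\theta=M_{H^+}^2+\tfrac12(\lambda_4+\lambda_5)v^2=M_A^2+\lambda_5v^2,\\
M_S^2&=M_{S_1}^2\sin^2\theta+M_{S_2}^2\cos^2\theta=2\lambda_Sv_S^2,\\
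M_{HS}^2&=(M_{S_1}^2-M_{S_2}^2)\sin\theta\cos\theta=\lambda_{hHS}\,v\,v_S .
\end{aligned} \tag{2.4}
$$

The masses, $\theta$ and $v_S$ therefore fix every scalar coupling except $\lambda_{HHS}$.

### 2.2 The Yukawa Sector

The DM is a Dirac fermion with interaction $-y_\chi S\bar\chi\chi$ and mass $m_\chi=y_\chi v_S$. The Yukawa matrices of $\Phi_H$ are those of the SM multiplied by factors $\epsilon_{u,d,l}$, which we leave arbitrary.

## 3 Constraints on the 2HDM+S Scenario

### 3.1 Stability of the General Potential

Let $\lambda_H/2$ be the coefficient of $b^2$ in $V$. Let $\mu_i$ be the coefficients of $hH^+H^-$, $HH^+H^-$, $AH^+H^-$ and $\delta S\,H^+H^-$. Define

$$
j=\Big(\mu_h-\frac{2M_{H^+}^2}{v},\ \mu_H,\ \mu_A,\ \mu_S\Big),\qquad \phi^*=-(\mathcal M^2)^{-1}j, \tag{3.1}
$$

and the three numbers

$$
\Delta=\lambda_H-j^T(\mathcal M^2)^{-1}j,\qquad
t_*=\frac{\phi_H^{*2}+\phi_A^{*2}}{2}-\frac{2\phi_h^*}{v},\qquad
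s_*=v_S\phi_S^*+\frac{v_S^2}{2}\,t_* . \tag{3.2}
$$

We prove in Appendix A.1 that **the vacuum is stable if and only if the following three conditions hold**:

- **(A)** $V_4\ge0$ for all field values.
- **(B)** $V\ge V_0$ for all field values with $S=0$.
- **(C)** At least one of $\Delta\ge0$, $t_*\le0$ and $s_*\le0$ is true.

Moreover, $\Delta\ge0$ by itself implies stability, including the BFB condition. Thus $\Delta$ plays the role of the 2HDM discriminant of Ivanov and Silva [8]. Once (A) and (B) hold, the explicit test (C) accounts for all competing vacua with $S\neq0$.

Conditions (A) and (B) reduce to $4\times4$ eigenvalue problems. The vector $K=(a+b,\,2z_1,\,2z_2,\,a-b)$ ranges over the forward light cone of $g=\mathrm{diag}(1,-1,-1,-1)$ [5, 6], and

$$
V=K^T\Lambda K+2m^TK+2s\,\ell^TK+M_{SS}^2\,s+\lambda_Ss^2 . \tag{3.3}
$$

Each of the two conditions states that

$$
W(K)=K^T\Lambda K+2n^TK+C\ge0\quad\text{on the cone}. \tag{3.4}
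$$

For (A) we have $(n,C)=(\ell,\lambda_S)$, and for (B) we have $(n,C)=(m,-V_0)$. In both cases $C>0$.

We use the following result of [6]. The form $K^T\Lambda K$ is positive for every nonzero $K$ in the cone if and only if a Lorentz transformation brings it to $\Lambda_0K_0^2-\sum_i\Lambda_iK_i^2$, with $\Lambda_0>0$ and $\Lambda_0>\Lambda_i$. The $\Lambda_\mu$ are the eigenvalues of $g\Lambda$. If the form is negative somewhere, (A) fails. If it has flat directions, one applies the tests to $K^T\Lambda K+\varepsilon K_0^2$ for all $\varepsilon>0$.

Let $e$ be the future-directed timelike eigenvector of $g\Lambda$, and set $\Lambda'=\Lambda-nn^T/C$. We prove in Appendix A.2 that (3.4) is equivalent to

$$
\begin{cases}
K^T\Lambda'K\ge0\ \text{ on the cone}, & \text{if } n^Te\le0,\\[2pt]
g\Lambda'\ \text{has no real eigenvalue of odd multiplicity above }\Lambda_0, & \text{if } n^Te>0.
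\end{cases} \tag{3.5}
$$

The first line is the ordinary 2HDM BFB test just quoted, applied to $\Lambda'$. Eqs. (3.2) and (3.5) therefore decide stability completely. In particular, (3.5) with $(n,C)=(\ell,\lambda_S)$ is the exact positivity condition on $V_4$ for arbitrary portal couplings and complex $\lambda_{5,6,7}$.

### 3.2 Stability in the Alignment Limit

For the aligned potential the conditions can be solved with square roots. Define

$$
\kappa=\frac{M_H^2-\min(M_{H^+}^2,M_A^2)}{M_h^2},\qquad
T=\sqrt{2\lambda_h\lambda_S}=\frac{M_hM_S}{v\,v_S}. \tag{3.6}
$$

For $d\ge0$, let $U=\sqrt{T^2+d^2}-d$ and

$$
P(d)=\begin{cases}
\dfrac{\lambda_{hHS}^2}{U}-U, & \text{if }\lambda_{hHS}^2\ge\kappa T^2-(1-\kappa)U^2,\\[8pt]
2\kappa d-2\sqrt{(1-\kappa)(\kappa T^2-\lambda_{hHS}^2)}, & \text{otherwise.}
\end{cases} \tag{3.7}
$$

We prove in Appendix B that (A) and (B) together are equivalent to

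$$
\boxed{\ \kappa\le1,\qquad P(0)\ \le\ \lambda_{HHS}\ \le\ \frac{2M_H^2}{v_S^2}-P\!\left(\frac{M_h^2}{v_S^2}\right).\ } \tag{3.8}
$$

Below this interval the potential is unbounded. Above it, a configuration with $S=0$ lies lower than our vacuum. The second line of (3.7) arises from charge- or CP-breaking directions, and is never needed for $\kappa\le0$.

**For $M_H\ge M_h$, Eq. (3.8) alone is necessary and sufficient for stability.** For $M_H<M_h$ one must add (C), for which

$$
\begin{aligned}
\Delta&=\frac{4M_H^2}{v^2}\Big(1-\frac{M_H^2}{M_h^2}\Big)-\frac{\lambda_{HHS}^2v_S^2M_H^2}{M_{S_1}^2M_{S_2}^2},\\
\phi^*&=\Big(\frac{2M_H^2-M_h^2}{vM_h^2},\ \frac{\lambda_{HHS}v_SM_{HS}^2}{M_{S_1}^2M_{S_2}^2},\ 0,\ -\frac{\lambda_{HHS}v_SM_H^2}{M_{S_1}^2M_{S_2}^2}\Big).
\end{aligned} \tag{3.9}
$$

This extra test cannot be dropped. Take $\lambda_{hHS}=\lambda_4=\lambda_5=0$ and $M_H=M_h/2$. Eq. (3.8) allows $\lambda_{HHS}\ge-T$, whereas (C) requires $\lambda_{HHS}\ge-\sqrt3\,T/2$. As a check, set $\Phi_h=0$ and minimize over $S$ for negative $\lambda_{HHS}$. This gives

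$$
V-V_0=\frac{\lambda_h}{2}\Big[\Big(1-\frac{\lambda_{HHS}^2}{T^2}\Big)b^2-\frac{v^2}{2}b+\frac{v^4}{4}\Big],
$$

which takes negative values precisely when $\lambda_{HHS}^2>3T^2/4$.

### 3.3 Perturbative Unitarity

The high-energy scattering matrices are standard [2, 10], and we only need their dependence on $\lambda_{HHS}$. We require all eigenvalues to have modulus less than $L$, where $L=8\pi$ corresponds to $|a_0|<1/2$.

Two blocks contain $\lambda_{HHS}$. One acts on $(\Phi_hS,\Phi_HS)$. The other acts on the normalized gauge singlet states associated with $(a+b,\,a-b,\,z_1,\,s)$. Writing $p=\lambda_{HHS}$ and $q=\lambda_{hHS}$, they are

$$
\begin{pmatrix}0&q\\ q&p\end{pmatrix},\qquad
\begin{pmatrix}e_1&0&0&p/\sqrt2\\0&e_2&0&-p/\sqrt2\\0&0&e_2&\sqrt2q\\ p/\sqrt2&-p/\sqrt2&\sqrt2q&3\lambda_S\end{pmatrix},
$$

where $e_1=5\lambda_h-\lambda_4-2\lambda_5$ and $e_2=\lambda_h+\lambda_4+2\lambda_5$. Taking Schur complements shows that unitarity is equivalent to the usual 2HDM conditions, which include $|e_{1,2}|<L$, together with

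$$
|p|<L-\frac{q^2}{L},\qquad \frac{p^2}{2(L\mp e_1)}+\frac{p^2+4q^2}{2(L\mp e_2)}<L\mp3\lambda_S \tag{3.10}
$$

for both signs. These define a second interval for $\lambda_{HHS}$.

### 3.4 DM Annihilation Processes

All two-body annihilations are p-wave, so $\sigma v_{\rm rel}\simeq Bv_{\rm rel}^2$. The contribution of each channel to $B$ is listed in Appendix A of [3]. A tree diagram contains at most one cubic scalar vertex, so each amplitude is at most linear in $\lambda_{HHS}$ once mediator widths are neglected. Away from resonances and thresholds, the relic density condition is therefore

$$
B_0+B_1\lambda_{HHS}+B_2\lambda_{HHS}^2=B_{\rm th}. \tag{3.11}
$$

The $B_i$ depend only on the masses, $\theta$ and $y_\chi$. The freezeout formulae of [3] give $B_{\rm th}\approx3\times10^{-8}\ {\rm GeV}^{-2}$, with a logarithmic dependence on $m_\chi$. Sommerfeld factors do not depend on $\lambda_{HHS}$, and so preserve the quadratic form.

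### 3.5 Direct Detection, Flavour and Electroweak Precision Observables

Exchange of $S_1$ and $S_2$ gives the spin-independent cross section [2, 3]

$$
\sigma_{\rm SI}=\frac{\mu_N^2m_N^2F_N^2\,y_\chi^2}{\pi v^2}\,\frac{M_{HS}^4}{M_{S_1}^4M_{S_2}^4}. \tag{3.12}
$$

Here $\mu_N$ is the DM–nucleon reduced mass and

$$
F_N=\epsilon_uf_{T_u}^N+\epsilon_d\big(f_{T_d}^N+f_{T_s}^N\big)+\tfrac{2}{27}f_{T_g}(2\epsilon_u+\epsilon_d).
$$

The flavour constraints used in [3] depend on $M_{H^+}$ and $\epsilon_{u,d}$, and $\Delta\rho$ depends on the scalar masses and $\theta$. None of these three constraints involves $\lambda_{HHS}$.

## 4 The Viable Parameter Space

### 4.1 Parameter Ranges

Choose the masses, $\theta$, $y_\chi$ and $\epsilon_{u,d}$, with $m_\chi$ away from resonances and thresholds. Within the freezeout approximation (3.11), this choice satisfies the constraints of Section 3 if and only if both of the following hold:

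1. It passes the tests that do not involve $\lambda_{HHS}$, namely DD, flavour, $\Delta\rho$ and 2HDM unitarity.
2. A real root of (3.11) satisfies (3.8) and (3.10), and also (C) if $M_H<M_h$.

No sampling or minimization is needed. Near a resonance or threshold, (3.11) must be replaced by the full thermal average, while the other conditions are unchanged.

We can also eliminate $\lambda_4$, $\lambda_5$ and $\lambda_{HHS}$ from the stability conditions. As shown in Appendix B.3, **a stable aligned potential with given $M_{S_1}$, $M_{S_2}$, $\theta$ and $v_S$ exists if and only if**

$$
\boxed{\ M_{S_1}^2M_{S_2}^2\ \ge\ \omega\,M_S^2\,(M_H^2-M_h^2),\qquad
\omega=\frac{\eta}{1+\sqrt{1+\eta^2}},\qquad \eta=\frac{v_SM_S}{vM_h}.\ } \tag{4.1}
$$

When (4.1) holds one can take $\lambda_4=\lambda_5=0$, for which $\Delta\rho=0$. An equivalent form is

$$
M_{HS}^4\le M_S^2\left[\omega M_h^2+(1-\omega)M_H^2\right]. \tag{4.2}
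$$

Positivity of the masses requires only $M_{HS}^4<M_S^2M_H^2$. As $v_S$ grows, $\omega\to1$, and stability replaces the heavy mass $M_H$ in this bound by $M_h$.

### 4.2 Results and Discussion

**Mixing angle.** Few points with $\theta\simeq\pi/4$ appeared in the scan of [3], which was attributed to tuning. Eq. (4.2) shows that part of this region is forbidden outright. At maximal mixing, $M_H=M_S\equiv M$ and

$$
M_{S_2}^2-M_{S_1}^2\le2M\sqrt{\omega M_h^2+(1-\omega)M^2}. \tag{4.3}
$$

For $M=600$ GeV and $v_S=750$ GeV, the two masses can differ by at most 200 GeV.

**Direct detection.** Inserting (4.2) in (3.12) gives

$$
\sigma_{\rm SI}\le\frac{\mu_N^2m_N^2F_N^2\,y_\chi^2}{\pi v^2}\,
\frac{M_S^2\left[\omega M_h^2+(1-\omega)M_H^2\right]}{M_{S_1}^4M_{S_2}^4}. \tag{4.4}
$$

For every $M_H>M_h$, $M_S$ and $v_S$ there is a stable potential that attains this bound. Stability therefore cannot give a stronger one.

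To remove $\theta$, we use $\omega<1$, $1-\omega<1/\eta$ and $M_H,M_S\le M_{S_2}$. This yields

$$
\begin{aligned}
\sigma_{\rm SI}&\le\frac{\mu_N^2m_N^2F_N^2y_\chi^2M_h^2}{\pi v^2M_{S_1}^4M_{S_2}^2}\Big(1+\frac{y_\chi vM_{S_2}}{M_hm_\chi}\Big)\\
&\le2.3\times10^{-48}\,{\rm cm}^2\ y_\chi^2\Big(\frac{F_N}{0.3}\Big)^2\Big(\frac{\rm TeV}{M_{S_1}}\Big)^4\Big(\frac{\rm TeV}{M_{S_2}}\Big)^2\Big(1+\frac{2y_\chi M_{S_2}}{m_\chi}\Big).
\end{aligned} \tag{4.5}
$$

Ref. [3] inferred the mass reach of DD from its sampled points. Eq. (4.5) bounds that reach for any experiment and any Yukawa scaling factors. For example, take $m_\chi=1$ TeV, $|F_N|\le0.3$ and a sensitivity of $3\times10^{-47}\,{\rm cm}^2$, roughly that of LZ [16]. No stable point is then detectable if $M_{S_1}>1.1$ TeV and $y_\chi\le2$, or if $M_{S_1}>0.77$ TeV and $y_\chi\le1$.

**Annihilation to the second doublet.** The $H^+H^-$ final state was one of the two most frequent dominant channels in [3]. Its amplitude is proportional to $y_\chi\lambda_{HHS}v_S=m_\chi\lambda_{HHS}$. The relic density could therefore apparently be reproduced with arbitrarily small $y_\chi$. Stability prevents this, because the interval (3.8) shrinks as $v_S=m_\chi/y_\chi$ grows.

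To see this explicitly, take zero mixing and $M_H=M_A=M_{H^+}=M$, with $M_h\le M<m_\chi<M_S$. Only $H^+H^-$, $AA$ and $HH$ are produced, and the cross sections of [3] sum to

$$
B=\frac{\lambda_{HHS}^2\,m_\chi^2\,\beta}{32\pi\,(4m_\chi^2-M_S^2)^2},\qquad \beta=\sqrt{1-M^2/m_\chi^2}. \tag{4.6}
$$

The largest stable value of $|\lambda_{HHS}|$ is the upper end of (3.8). A stable solution of $B=B_{\rm th}$ thus exists if and only if

$$
(2M^2-M_h^2)\,y_\chi^2+y_\chi M_h\sqrt{M_h^2y_\chi^2+\frac{M_S^2m_\chi^2}{v^2}}\ \ge\ m_\chi\,|4m_\chi^2-M_S^2|\sqrt{\frac{32\pi B_{\rm th}}{\beta}} . \tag{4.7}
$$

The left side increases with $y_\chi$, so this is a lower bound on the Yukawa coupling. For $(M,m_\chi,M_S)=(300,500,600)$ GeV it gives $y_\chi\gtrsim1.5$, at leading order in the velocity expansion.

**Collider benchmarks.** The LHC study [4] uses the aligned potential with $\lambda_{HHS}=0$. For $\kappa\le1$, the condition $P(0)\le0$ is equivalent to $\lambda_{hHS}^2\le T^2$. This potential is therefore unbounded from below, for any $v_S$, unless

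$$
|M_{HS}^2|\le M_hM_S . \tag{4.8}
$$

For a mostly singlet scalar with $M_{S_1}=200$ GeV and $\cos\theta=0.3$, this requires $M_{S_2}<370$ GeV. Heavier spectra need a positive $\lambda_{HHS}$ in the range (3.8).

## 5 Conclusions

We have given necessary and sufficient conditions for the absolute stability of the electroweak vacuum with two doublets and a singlet whose $\mathbb Z_2$ is spontaneously broken. They hold for arbitrary couplings, and require only the evaluation of (3.2) and the solution of $4\times4$ eigenvalue problems.

For the DM portal of [3], stability confines the one coupling left free by the spectrum to the interval (3.8). This makes the off-resonance parameter space explicit. It also gives the exact range (4.1) of mediator masses and mixings, the sharp DD bound (4.4), and the bound (4.7) on the dark Yukawa coupling.

The stability results are exact at tree level. We have not included loop corrections, which can matter at large $y_\chi$, and we have not admitted long-lived metastable vacua. The relic density statements carry the usual uncertainty of the velocity expansion, and we have not updated the flavour or collider limits.

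## A Stability of the General Potential

### A.1 Reduction to a Convex Function

The vacuum is at $X_0=(v^2/2,0,0,v_S^2/2)$. To first order in the fields,

$$
\delta a=vh,\qquad \delta b=0,\qquad z=\tfrac v2(H-iA),\qquad \delta s=v_S\,\delta S .
$$

Stationarity therefore makes the derivatives of $V$ with respect to $a$, $z$ and $s$ vanish at $X_0$. The derivative with respect to $b$ is $M_{H^+}^2$, as in [13]. Since $V$ is quadratic in $X$, we have the exact identity

$$
V-V_0=M_{H^+}^2\,b+V_4(X-X_0). \tag{A.1}
$$

For $\phi\in\mathbb R^4$, write $z_\phi=\frac v2(\phi_H-i\phi_A)$. Reading off the neutral mass terms and the $H^+H^-$ couplings from (A.1) gives

$$
\begin{aligned}
\tfrac12\phi^T\mathcal M^2\phi&=\tfrac12M_{H^+}^2(\phi_H^2+\phi_A^2)+V_4(v\phi_h,0,z_\phi,v_S\phi_S),\\
V_4(v\phi_h,1,z_\phi,v_S\phi_S)&=V_4(v\phi_h,0,z_\phi,v_S\phi_S)+\mu^T\phi+\tfrac12\lambda_H .
\end{aligned} \tag{A.2}
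$$

If $b=0$ then $z=0$, and the first line shows that $V>V_0$ unless $X=X_0$. In particular $-V_0>0$ and $\lambda_S>0$, as claimed below (3.4). It remains to treat $b>0$.

Introduce a real variable $t$ and define

$$
Q(X,t)=M_{H^+}^2\,t\,b+V_4(X-tX_0). \tag{A.3}
$$

Then

$$
Q(X,t)=t^2\,[V(X/t)-V_0]\quad(t>0),\qquad Q(X,0)=V_4(X). \tag{A.4}
$$

By homogeneity we may fix $b=1$. We keep the constraint $w=a-|z|^2\ge0$, but allow $t$ and $s$ to have either sign. Field configurations with $\Phi_H\ne0$ correspond to the points with $t>0$ and $s\ge0$.

Now change variables from $(a,z,s,t)$ to $(\phi,w)$ by setting

$$
X-tX_0=(v\phi_h,\,1,\,z_\phi,\,v_S\phi_S).
$$

This is a bijection onto the convex set $\mathbb R^4\times[0,\infty)$. Its inverse is continuous:

$$
z=z_\phi,\qquad a=w+|z_\phi|^2,\qquad t=\frac{2w}{v^2}+\frac{\phi_H^2+\phi_A^2}{2}-\frac{2\phi_h}{v},\qquad s=v_S\phi_S+\frac{v_S^2}{2}t . \tag{A.5}
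$$

Substituting (A.5) in (A.3) and using (A.2), we find

$$
Q=\frac{2M_{H^+}^2}{v^2}\,w+\frac12(\phi-\phi^*)^T\mathcal M^2(\phi-\phi^*)+\frac\Delta2 . \tag{A.6}
$$

Hence $Q$ is convex in $(\phi,w)$. Its minimum is $\Delta/2$, attained at $(\phi^*,0)$, where $(t,s)=(t_*,s_*)$. This proves that $\Delta\ge0$ implies stability.

*Necessity.* Conditions (A) and (B) are clearly necessary. If (C) fails, then $(\phi^*,0)$ has $t>0$, $s>0$ and $Q<0$. By (A.4) it is a field configuration with $V<V_0$.

*Sufficiency.* Assume (A), (B) and (C), and suppose that some configuration has $V<V_0$. It gives a point with $Q<0$ and $t>0$, and (B) implies $s>0$ there. It follows that $\Delta<0$, so (C) gives $\min(t_*,s_*)\le0$.

Join this point to $(\phi^*,0)$ by a straight segment in the variables $(\phi,w)$. By convexity, $Q<0$ along the whole segment. The continuous function $\min(t,s)$ is positive at one end and non-positive at the other, so it vanishes somewhere on the segment. There are two possibilities at that point:

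- If $t=0$ and $s\ge0$, then (A.4) gives $V_4<0$, contradicting (A).
- If $t>0$ and $s=0$, then (A.4) gives $V<V_0$ at $S=0$, contradicting (B).

The vacuum is therefore stable.

The same argument works if $(\phi^*,0)$ is replaced by any point with $Q\le0$ and $t<0$. The zero of $\min(t,s)$ then occurs strictly inside the segment, where $Q<0$. **If such a point exists, (A) and (B) alone imply stability.**

### A.2 The Eigenvalue Test

The statement (3.5) is invariant under proper orthochronous Lorentz transformations. We may therefore take $\Lambda=\mathrm{diag}(\Lambda_0,-\Lambda_1,-\Lambda_2,-\Lambda_3)$, so that $n^Te=n_0$. The sign of this component also enters the 2HDM analysis of [7].

*Case $n_0\le0$.* Reversing the sign of $K_0$ maps the backward cone to the forward cone without increasing $W$. Thus $W\ge0$ on the forward cone if and only if $W(\tau K)\ge0$ for all real $\tau$ and all $K$ in that cone. Since $C>0$, this quadratic in $\tau$ is non-negative exactly when $(n^TK)^2\le C\,K^T\Lambda K$. This is the first line of (3.5).

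*Case $n_0>0$.* Now $W$ increases with $K_0$ on the cone, so it suffices to take $K=(|\vec k|,\vec k)$. We use

$$
2n_0|\vec k|=\inf_{u>0}\big(u|\vec k|^2+n_0^2/u\big)
$$

and set $\xi=\Lambda_0+u$. Exchanging the two infima gives

$$
\inf W=\inf_{\xi>\Lambda_0}\ \inf_{\vec k}\Big[C+\frac{n_0^2}{\xi-\Lambda_0}+\sum_i\big((\xi-\Lambda_i)k_i^2+2n_ik_i\big)\Big]=\inf_{\xi>\Lambda_0}f(\xi), \tag{A.7}
$$

where

$$
f(\xi)=C+\frac{n_0^2}{\xi-\Lambda_0}-\sum_i\frac{n_i^2}{\xi-\Lambda_i}=C-n^T(\Lambda-\xi g)^{-1}n .
$$

Rational functions of this type were used in [5]. The determinant formula for a rank-one update gives

$$
f(\xi)=C\,\frac{\det(\xi-g\Lambda')}{\det(\xi-g\Lambda)} . \tag{A.8}
$$

The denominator is positive for $\xi>\Lambda_0$, and the numerator is a monic quartic. So $f\ge0$ on $(\Lambda_0,\infty)$ exactly when the numerator has no root of odd multiplicity there. This is the second line of (3.5).

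## B Stability in the Alignment Limit

We again write $p=\lambda_{HHS}$ and $q=\lambda_{hHS}$.

### B.1 Reduction to Two Variables

For the potential (2.3), Eq. (A.1) becomes

$$
V-V_0=\frac{\lambda_h}{2}\Big(a+b-\frac{v^2}{2}\Big)^2-(\lambda_4+\lambda_5)w-2\lambda_5z_2^2+M_H^2b+\lambda_S\,\delta s^2+\delta s\,(pb+2qz_1), \tag{B.1}
$$

where $\delta s=s-v_S^2/2$. For (A), we set $s=1$ in $V_4$, which suffices by homogeneity and continuity. For (B), we set $s=0$ in (B.1) and measure $a$, $b$ and $z$ in units of $v_S^2/2$. Both conditions then take the form

$$
\frac{\lambda_h}{2}(a+b)^2-(\lambda_4+\lambda_5)w-2\lambda_5z_2^2-d\,(a+b)+Pb\pm2qz_1+\frac{T^2+d^2}{2\lambda_h}\ge0, \tag{B.2}
$$

with

$$
(d,P)=(0,\ p)\ \text{ for (A)},\qquad (d,P)=\Big(\frac{M_h^2}{v_S^2},\ \frac{2M_H^2}{v_S^2}-p\Big)\ \text{ for (B)}. \tag{B.3}
$$

Define

$$
r=\lambda_h(a+b),\qquad \rho=\lambda_h\sqrt{(a-b)^2+4z_1^2},
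$$

so that $0\le\rho\le r$. At fixed $r$ and $\rho$, two independent choices remain. The first is the division of $w+z_2^2=(r^2-\rho^2)/4\lambda_h^2$ between its two non-negative terms. The second is the direction of $(a-b,2z_1)$.

We minimize over both, using $\max(\lambda_4+\lambda_5,\,2\lambda_5)=2\kappa\lambda_h$. After multiplying by $2\lambda_h$, Eq. (B.2) is equivalent to

$$
G\equiv(1-\kappa)r^2+\kappa\rho^2-(2d-P)r-2D\rho+R^2\ge0\quad\text{for }0\le\rho\le r, \tag{B.4}
$$

where $D=\sqrt{P^2/4+q^2}$ and $R=\sqrt{T^2+d^2}=U+d$. Taking $\rho=0$ and $r\to\infty$ shows that $\kappa\le1$ is necessary. We assume this from now on.

### B.2 The Interval for $\lambda_{HHS}$

We show that (B.2) holds if and only if $P\ge P(d)$. Its left side depends on $P$ only through the term $Pb$, and $b\ge0$. It is therefore enough to show that, at $P=P(d)$, the left side is non-negative and has a zero with $b>0$.

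*First line of (3.7).* Put $P=q^2/U-U$, so that $2D=q^2/U+U$ and $2d-P=2(R-D)$. Then

$$
\begin{aligned}
G&=(r-R)^2+(r-\rho)\,[\,2D-\kappa(r+\rho)\,]\\
&=(1-\kappa)(r-R)^2+\kappa(\rho-R)^2+2(D-\kappa R)(r-\rho).
\end{aligned} \tag{B.5}
$$

For $\kappa\le0$ the first form is non-negative. For $0<\kappa\le1$ the second form is non-negative if $D\ge\kappa R$. Since $2UR=T^2+U^2$, this is exactly the condition in the first line of (3.7).

There is a zero at $r=\rho=R$. At this zero $\lambda_h(a-b)=RP/2D$, so $\lambda_hb=RU/2D>0$, as required. The zero exists for every $\kappa$, so (B.2) always implies

$$
P\ge q^2/U-U . \tag{B.6}
$$

*Second line of (3.7).* Here necessarily $\kappa>0$. For $\kappa<1$, define

$$
\gamma=\sqrt{\frac{\kappa T^2-q^2}{1-\kappa}} .
$$

The assumption of this case is $\gamma>U$. Put $P=2\kappa d-2(1-\kappa)\gamma$ and $r_1=d+\gamma>R$. Expanding $D^2$ gives $D^2=\kappa[R^2-(1-\kappa)r_1^2]$, and hence

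$$
G=(1-\kappa)(r-r_1)^2+\kappa\,(\rho-D/\kappa)^2 . \tag{B.7}
$$

Because $r_1>R$, we have $D/\kappa<r_1$. The zero of $G$ thus lies in the allowed region, and it has $\lambda_hb\ge(r-\rho)/2>0$.

For $\kappa=1$ we argue directly. At $P=2d$ we have $G=(\rho-D)^2+T^2-q^2>0$. For $P<2d$, $G$ is negative at $\rho=0$ and large $r$. The threshold is again given by (3.7).

Together with (B.3), this proves that (A) and (B) are equivalent to (3.8).

*The remaining condition.* The aligned potential has $\mu=(\lambda_3v,0,0,pv_S)$, so $j_h=(M_h^2-2M_H^2)/v$. Eq. (3.9) follows from (3.1) and (3.2). At the point $\phi=(\phi_h^*,0,0,0)$, $w=0$, we have

$$
Q=\frac{2M_H^2}{v^2}\Big(1-\frac{M_H^2}{M_h^2}\Big),\qquad t=\frac{2}{v^2}\Big(1-\frac{2M_H^2}{M_h^2}\Big).
$$

For $M_H\ge M_h$ this point has $Q\le0$ and $t<0$. By the last paragraph of Appendix A.1, Eq. (3.8) is then sufficient for stability.

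### B.3 The Mass Inequality

Take $d=M_h^2/v_S^2$, so that $T/d=\eta$ and $U=\omega T$. Applying (B.6) to both conditions in (B.3), every stable potential obeys

$$
\frac{q^2}{T}-T\le p\le\frac{2M_H^2}{v_S^2}+\omega T-\frac{q^2}{\omega T}. \tag{B.8}
$$

This interval is non-empty if and only if

$$
q^2\le\omega T^2+\frac{2M_H^2}{v_S^2}\,\frac{\omega T}{1+\omega}. \tag{B.9}
$$

The relation $T^2=U^2+2dU$ gives $\omega/(1+\omega)=\eta(1-\omega)/2$, which also shows that $1-\omega<1/\eta$. Eq. (B.9) becomes

$$
q^2\le T^2\left[\omega+(1-\omega)M_H^2/M_h^2\right].
$$

Multiplying by $v^2v_S^2$ gives (4.2). Using $M_{S_1}^2M_{S_2}^2=M_H^2M_S^2-M_{HS}^4$ then gives (4.1).

Conversely, assume (4.1) and choose $\lambda_4=\lambda_5=0$. Then $\kappa=0$, and (3.8) coincides with (B.8). If $M_H\ge M_h$, any $p$ in this interval gives a stable vacuum. This includes the case of equality in (4.2), which shows that (4.4) is attained. If $M_H<M_h$, the choice $p=0$ gives $\Delta>0$ in (3.9), and the vacuum is again stable.
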